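\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}

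\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Hadamard Products and $q$-P\'olya Frequency Sequences]{Hadamard Products, Lagrange Interpolation, and Sokal's Positivity Conjecture for Geometric Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Mal\'o says that the termwise product of two finite P\'olya frequency sequences is again a P\'olya frequency sequence. Sokal has conjectured that this holds coefficientwise: every Toeplitz minor of the sequence $e_n(x)e_n(y)$ should be monomial positive. We prove the principal specialization of this conjecture, for all minors and any number of factors. That is, when the alphabets are geometric progressions $1,q,\ldots,q^{N-1}$ of arbitrary lengths, every minor is a polynomial in $q$ with nonnegative coefficients, and these coefficients are moreover symmetric and unimodal. We prove the same for products of complete symmetric functions, where the unspecialized statement is false. We also prove it for MacMahon's $q$-Eulerian numbers of any multiset, which gives a coefficientwise form of Simion's real-rootedness theorem. All three results come from one explicit action of $\gl_m$ on rational functions. Sokal's conjecture for unrestricted alphabets remains open.
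\end{abstract}

\section{Introduction}

In a recent article \cite{AKOS}, Angarone, Kim, Oh and Soskin studied a conjecture of Sokal that would lift a nineteenth century theorem on real rooted polynomials to a statement about symmetric functions. They proved it for the Toeplitz minors indexed by ribbon-like skew shapes. Here we treat minors of every shape, and we specialize the variables to powers of an indeterminate $q$.

A real sequence $(c_n)_{n\geq 0}$ is a P\'olya frequency (PF) sequence if all minors of the Toeplitz matrix $(c_{j-i})_{i,j\geq 0}$ are nonnegative, where $c_n=0$ for $n<0$. For a finite nonnegative sequence this means that $\sum c_nt^n$ has only real roots (Fact \ref{fact:AESW}). The Hadamard, or termwise, product of two PF sequences need not be PF. It is PF if both sequences are finite, by Mal\'o \cite{Malo}, and also if both are given by polynomials in $n$, by Wagner \cite{Wagner}. Closely related to Wagner's theorem is that of Simion \cite{Simion}, which says that the descent polynomial of a multiset has only real roots.

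A finite PF sequence with $c_0=1$ is the sequence of elementary symmetric functions $e_n(x)$ of some positive numbers $x_1,\ldots,x_N$. Sokal's conjecture \cite[Conjecture 1.1]{AKOS} asserts that if $x$ and $y$ are alphabets of indeterminates, then all Toeplitz minors of $e_n(x)e_n(y)$ have nonnegative coefficients. The version with any number of alphabets is contained in \cite[Conjecture 1.2]{AKOS}. A proof for two alphabets was announced in the preprint \cite{Pre}, but the later paper \cite{AKOS} records the conjecture as open. What is proved there is that the minors are Schur positive when their skew shape contains no $3\times 2$ block. Schur positivity fails for the $3\times2$ block itself, so the remaining shapes cannot be reached by any construction that respects the general linear groups of the two alphabets.

Call a polynomial $\sum f_jq^j$ \emph{symmetric unimodal} with center $C/2$ if $f_j=f_{C-j}$ for all $j\in\Z$ and $f_j\leq f_{j+1}$ for all $j<C/2$. Here $f_j=0$ for $j<0$, so in particular all of the coefficients are nonnegative. We prove the following three theorems.

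\begin{introthm}\label{intro:Malo}
For any positive integers $N_1,\ldots,N_r$, every Toeplitz minor of the sequence
$$c_n=\prod_{s=1}^r e_n(1,q,\ldots,q^{N_s-1})=\prod_{s=1}^rq^{\binom n2}\qb{N_s}{n}$$
is a symmetric unimodal polynomial in $q$.
\end{introthm}

\begin{introthm}\label{intro:Wagner}
For any nonnegative integers $a_1,\ldots,a_r$, every Toeplitz minor of the sequence
$$c_n=\prod_{s=1}^r h_n(1,q,\ldots,q^{a_s})=\prod_{s=1}^r\qb{a_s+n}{n}$$
is a symmetric unimodal polynomial in $q$.
\end{introthm}

For a word $w$ in positive integers, let $\des(w)$ be the number of positions $i$ with $w_i>w_{i+1}$, and let $\maj(w)$ be the sum of those positions.

\begin{introthm}\label{intro:Simion}
For any nonnegative integers $a_1,\ldots,a_r$, every Toeplitz minor of the sequence
$$c_n=\sum_{\des(w)=n}q^{\maj(w)}$$
is a symmetric unimodal polynomial in $q$. The sum is over the rearrangements $w$ of the word $1^{a_1}\cdots r^{a_r}$.
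\end{introthm}

Theorem \ref{intro:Malo} is the principal specialization of Sokal's conjecture, together with a unimodality statement that the conjecture does not predict. We stress that it is a special case: we do not prove the conjecture for independent variables. Mal\'o's theorem shows only that these minors take nonnegative values at each $q>0$.

Theorem \ref{intro:Wagner} is not the shadow of any statement in independent variables, because it fails as soon as two of the progressions have different ratios (Example \ref{ex:ratios}). At $q=1$ it is a case of Wagner's theorem, and Theorem \ref{intro:Simion} at $q=1$ is Simion's theorem. When every $a_s$ equals $1$, Theorem \ref{intro:Simion} concerns the $q$-Eulerian numbers of Carlitz, and it strengthens the theorem of Savage and Visontai \cite{SaVi} that their generating polynomial is real rooted for each $q>0$. To our knowledge, none of the three theorems was previously known for minors of arbitrary shape, apart from cases such as $r=1$ that reduce to the Jacobi-Trudi identity.

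Sam and VandeBogert \cite{SV} call a graded representation of a group $G$ \emph{$G$-totally positive} if all of its Toeplitz minors are characters of representations. They observe that the Segre product of $\Sym(U_1)$ and $\Sym(U_2)$ is not totally positive for $\GL(U_1)\times\GL(U_2)$, although by Wagner's theorem it is so for the trivial group. Our results show that positivity survives on the diagonal principal $\SL_2$.

\begin{introcor}\label{intro:Segre}
If $U_1,\ldots,U_r$ are irreducible representations of $\SL_2(\C)$, then the Segre products $\bigoplus_n\bigotimes_s\Sym^nU_s$ and $\bigoplus_n\bigotimes_s\bigwedge^nU_s$ are $\SL_2(\C)$-totally positive.
\end{introcor}

The proofs realize each minor as the character of a multiplicity space in a representation of $\gl_m\times\SL_2$. The use of $\gl_m$ for this purpose goes back to Zelevinsky \cite{Z} and is formalized in the Jacobi-Trudi structures of \cite{SV}. The use of $\SL_2$ for unimodality is classical; see \cite{Stanley}. The difficulty is to find the action of $\gl_m$, since the tensor product of the raising operators of the $r$ factors does not satisfy the required relations. We instead arrange the factors in a cycle and weight each raising or lowering move by a product of cross ratios. This weight is the shuffle kernel of the oriented cycle in the sense of Kontsevich and Soibelman \cite{KS}, and our operators resemble the splits and merges in the quiver Schur algebras of Stroppel and Webster \cite{SW}. The key step writes the weight as the trace of a product of Lagrange interpolation projectors. The commutation relations then reduce to a statement about one factor at a time (Lemma \ref{lem:Key}).

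Section \ref{sec:Pre} reduces the theorems to the construction of suitable representations. Section \ref{sec:Ops} defines the operators and proves their commutation relations (Theorem \ref{thm:relations}). In Section \ref{sec:PF} we find three finite dimensional invariant subspaces, which give Theorem \ref{intro:Wagner} (Theorem \ref{thm:h}), Theorem \ref{intro:Malo} (Theorem \ref{thm:e}) and Theorem \ref{intro:Simion} (Theorem \ref{thm:Euler}). Section \ref{sec:Conclude} describes what remains open. Vector spaces are complex unless we say otherwise, and $\N=\{0,1,2,\ldots\}$.

\section{Preliminaries}\label{sec:Pre}

\subsection{Toeplitz Minors and Schur Functions}
We refer to \cite[Chapter I]{Mac} for symmetric functions. Given a sequence $c=(c_n)$ in $\Z[q]$ with $c_0=1$, let $\varphi_c$ be the ring homomorphism from the ring of symmetric functions to $\Z[q]$ with $\varphi_c(h_n)=c_n$. Every minor of $(c_{j-i})$ has the form $\det(c_{\lambda_i-\mu_j-i+j})$ for some partitions $\lambda$ and $\mu$. By the Jacobi-Trudi identity it equals $\varphi_c(s_{\lambda/\mu})$, which is zero unless $\mu\subset\lambda$. By the Littlewood-Richardson rule, $s_{\lambda/\mu}$ is a sum of Schur functions of degree $|\lambda|-|\mu|$.

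The following theorem is needed only for context and for Example \ref{ex:ratios}.

\begin{fact}[\cite{AESW}]\label{fact:AESW}
A real sequence with $c_0=1$ is PF if and only if
$$\sum_nc_nt^n=e^{\kappa t}\prod_i\frac{1+\alpha_it}{1-\beta_it}$$
for some $\kappa,\alpha_i,\beta_i\geq0$ with $\sum(\alpha_i+\beta_i)<\infty$.
\end{fact}

\subsection{A Criterion for Positivity}
Let $\Gamma(m,n)$ be the set of $\gamma\in\N^m$ with sum $n$, and let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $\Z^m$. For a finite dimensional representation $M$ of $\SL_2=\SL_2(\C)$, we write $\ch M$ for the trace of $\operatorname{diag}(q^{1/2},q^{-1/2})$ on $M$.

\begin{definition}\label{def:Chev}
Let $V=\bigoplus_{\gamma\in\Gamma(m,n)}V_\gamma$, and set $V_\gamma=0$ for all other $\gamma\in\Z^m$. Linear maps
$$E_i\colon V_\gamma\to V_{\gamma+\epsilon_i-\epsilon_{i+1}},\qquad F_i\colon V_\gamma\to V_{\gamma-\epsilon_i+\epsilon_{i+1}}\qquad(1\leq i<m)$$
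are \emph{Chevalley operators} if $[E_i,F_j]=0$ for $i\neq j$ and $[E_i,F_i]$ acts on each $V_\gamma$ as the scalar $\gamma_i-\gamma_{i+1}$.
\end{definition}

The next two statements are standard, and we include their proofs for completeness.

\begin{lemma}\label{lem:Serre}
If $V$ is finite dimensional, then Chevalley operators on $V$ define a representation of $\gl_m$ whose weight spaces are the $V_\gamma$.
\end{lemma}
\begin{proof}
For fixed $i$, the operators $E_i,F_i,[E_i,F_i]$ make $\operatorname{End}(V)$ a finite dimensional $\mathfrak{sl}_2$-module by commutators. For $j\neq i$, the element $E_j$ is killed by $F_i$ and has weight $-p$, where $p=1$ if $|i-j|=1$ and $p=0$ otherwise. Hence $(\operatorname{ad}E_i)^{p+1}E_j=0$, and likewise $(\operatorname{ad}F_i)^{p+1}F_j=0$. Serre's theorem \cite[\S18.3]{Hum} now gives an action of $\mathfrak{sl}_m$. We let the identity matrix act by $n$.
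\end{proof}

\begin{proposition}\label{prop:criterion}
Let $c$ be a sequence in $\Z[q]$ with $c_0=1$, and let $C\in\N$. Suppose that for all $m\geq1$ and $n\geq0$ there is a finite dimensional space $V=\bigoplus_{\gamma\in\Gamma(m,n)}V_\gamma$ with Chevalley operators, together with an action of $\SL_2$ on each $V_\gamma$ that commutes with them, such that
$$\ch V_\gamma=q^{-Cn/2}\,c_{\gamma_1}\cdots c_{\gamma_m}.$$
If $f$ is any sum of Schur functions of degree $n$, then $q^{-Cn/2}\varphi_c(f)$ is the character of a representation of $\SL_2$, and $\varphi_c(f)$ is symmetric unimodal with center $Cn/2$. In particular every Toeplitz minor of $c$ is symmetric unimodal.
\end{proposition}
\begin{proof}
We may assume that $f=s_\nu$. Choose $m\geq1$ at least as large as the length of $\nu$. By Lemma \ref{lem:Serre} we have $V=\bigoplus_\lambda M_\lambda\otimes S_\lambda(\C^m)$, where the $M_\lambda$ are representations of $\SL_2$. Thus
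$$\sum_\gamma\ch(V_\gamma)\,z^\gamma=\sum_\lambda\ch(M_\lambda)\,s_\lambda(z_1,\ldots,z_m).$$
Multiply by $\prod_{i<j}(z_i-z_j)$ and take the coefficient of $\prod_iz_i^{\nu_i+m-i}$. This gives
$$q^{-Cn/2}\det(c_{\nu_i-i+j})_{1\leq i,j\leq m}=\ch M_\nu.$$
The right side is a sum of characters $q^{-d/2}+q^{1-d/2}+\cdots+q^{d/2}$. Since the determinant lies in $\Z[q]$, each $d$ that occurs satisfies $d\equiv Cn\pmod 2$. So the determinant is a sum of symmetric unimodal polynomials with the common center $Cn/2$.
\end{proof}

\section{Shuffle Operators and Lagrange Interpolation}\label{sec:Ops}

\subsection{Blocks and Operators}
Fix $r\geq1$. We call the elements $s\in\Z/r\Z$ \emph{colors}. A \emph{block} of size $k$ is a tuple $X=(X_s)_{s\in\Z/r\Z}$ of disjoint sets, each consisting of $k$ indeterminates. A \emph{transversal} $\bx\in X$ is a choice of one $x_s\in X_s$ for each color, and we regard it as a block of size one. We write $X+Y$ and $X-\bx$ for unions and differences taken color by color.

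For finite sets $A,B$ put $\langle A,B\rangle=\prod_{u\in A,\,v\in B}(u-v)$. For disjoint blocks $X,Y$ put
$$\nu(X,Y)=\prod_s\langle X_s,Y_{s+1}\rangle,\qquad \delta(X,Y)=\prod_s\langle X_s,Y_s\rangle,\qquad \rho(X,Y)=\frac{\nu(X,Y)}{\delta(X,Y)}.$$

\begin{lemma}\label{lem:rho}
The function $\rho$ has the following properties.
\begin{enumerate}
\item $\rho(X+X',Y)=\rho(X,Y)\rho(X',Y)$ and $\rho(X,Y+Y')=\rho(X,Y)\rho(X,Y')$. The same holds for $\nu$.
\item In each variable, the numerator and denominator of $\rho(X,Y)$ have the same degree.
\item $\rho(X,Y)$ is unchanged if one M\"obius transformation is applied to all variables.
\item If $\overline X_s=X_{-s}$, then $\rho(\overline X,\overline Y)=\rho(Y,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. Each variable of $X$ occurs in as many factors of $\nu$ as of $\delta$, namely the size of $Y$, and similarly for the variables of $Y$. This gives (2). It also gives (3), because a M\"obius transformation $\sigma$ of determinant one with denominator $j_\sigma$ satisfies
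\begin{equation}\label{eq:Mobius}
\sigma u-\sigma v=\frac{u-v}{j_\sigma(u)j_\sigma(v)}.
\end{equation}
For (4), we have $\rho(\overline X,\overline Y)=\prod_s\langle X_{s+1},Y_s\rangle/\langle X_s,Y_s\rangle$. Reversing all of the differences changes the numerator and the denominator by the same sign.
\end{proof}

\begin{definition}\label{def:EF}
For $\gamma\in\Gamma(m,n)$, let $\cF_\gamma$ be the space of rational functions $f(X^1,\ldots,X^m)$ of disjoint blocks of sizes $\gamma_1,\ldots,\gamma_m$ that are symmetric in each of the sets $X^i_s$. Displaying only the arguments $X=X^i$ and $Y=X^{i+1}$, define
\begin{align*}
(E_if)(X,Y)&=\sum_{\bx\in X}\rho(X-\bx,\bx)\,f(X-\bx,\,Y+\bx),\\
(F_if)(X,Y)&=\sum_{\by\in Y}\rho(\by,Y-\by)\,f(X+\by,\,Y-\by).
\end{align*}
Thus $E_i$ and $F_i$ shift $\gamma$ as in Definition \ref{def:Chev}. They are zero when the shifted $\gamma$ has a negative entry.
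\end{definition}

\begin{example}
For $r=1$ we have $\rho=1$, and these are the usual operators on a tensor product of symmetric powers. Now let $r=2$, $X_1=\{u,u'\}$ and $X_2=\{v,v'\}$. The transversal $\bx=(u,v)$ has the weight
$$\rho(X-\bx,\bx)=\frac{(u'-v)(v'-u)}{(u'-u)(v'-v)},$$
which is a cross ratio. The weights of $(u,v)$ and $(u,v')$ add up to $1$, so the four weights add up to $2$. This is what the relation $[E_1,F_1]=2$ on $\cF_{(2,0)}$ requires. Giving every transversal the weight $1$ would produce $4$.
\end{example}

\begin{lemma}\label{lem:distinct}
If $i\neq j$, then $[E_i,F_j]=0$.
\end{lemma}
\begin{proof}
If $|i-j|\geq2$, the two operators involve different blocks. Otherwise display three consecutive blocks $X,Y,Z$, with $X$ in position $i$. Both $E_iF_{i+1}f$ and $F_{i+1}E_if$ equal
$$\sum_{\bx\in X,\ \bz\in Z}\rho(X-\bx,\bx)\,\rho(\bz,Z-\bz)\,f(X-\bx,\,Y+\bx+\bz,\,Z-\bz).$$
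Both $E_{i+1}F_if$ and $F_iE_{i+1}f$ are sums of the terms $f(X+\by,Y'',Z+\by')$ over all decompositions $Y=\by+Y''+\by'$. The respective coefficients are
$$\rho(\by+Y'',\by')\,\rho(\by,Y'')\qquad\text{and}\qquad\rho(\by,Y''+\by')\,\rho(Y'',\by').$$
These agree by Lemma \ref{lem:rho}(1).
\end{proof}

\subsection{The Weights as Traces}
Let $K$ be the field of rational functions in all of our variables, and let $\cV_k$ be the $K$-vector space of polynomials in $t$ of degree less than $k$. For a set $A$ of $k$ variables and $x\in A$, put
$$Q_A(t)=\prod_{u\in A}(t-u),\qquad \ell_{A,x}(t)=\prod_{u\in A-x}\frac{t-u}{x-u}.$$
Define the Lagrange projector $P_{A,x}\colon\cV_k\to\cV_k$ by $P_{A,x}(p)=p(x)\,\ell_{A,x}$.

\begin{lemma}\label{lem:trace}
Let $\bx\in X$, and write $P_s=P_{X_s,x_s}$. Then
$$\rho(\bx,X-\bx)=\tr(P_1P_2\cdots P_r),\qquad\rho(X-\bx,\bx)=\tr(P_r\cdots P_2P_1).$$
\end{lemma}
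\begin{proof}
Write $\ell_s=\ell_{X_s,x_s}$. Since the $P_s$ have rank one, the two traces are $\prod_s\ell_{s+1}(x_s)$ and $\prod_s\ell_s(x_{s+1})$. These are the stated values of $\rho$.
\end{proof}

The following lemma concerns a single color. Let $A$ and $B$ be disjoint sets of variables with $|A|=k$ and $|B|=l$. An \emph{outcome} is either a pair $(x,y)\in A\times B$, which we think of as exchanging $x$ with $y$, or the symbol $\varnothing$. To each outcome $\omega$ we attach an endomorphism $U_\omega$ of $\Hom_K(\cV_{l+1},\cV_k)$ and an endomorphism $W_\omega$ of $\Hom_K(\cV_l,\cV_{k+1})$:
\begin{align*}
U_{(x,y)}\phi&=P_{A,x}\,\phi\,P_{B+x,y},& U_\varnothing\phi&=\sum_{x\in A}P_{A,x}\,\phi\,P_{B+x,x},\\
W_{(x,y)}\psi&=P_{A+y,x}\,\psi\,P_{B,y},& W_\varnothing\psi&=\sum_{y\in B}P_{A+y,y}\,\psi\,P_{B,y}.
\end{align*}
We compare them by means of the linear map
$$D\colon\Hom_K(\cV_{l+1},\cV_k)\to\Hom_K(\cV_l,\cV_{k+1}),\qquad (D\phi)(p)=t\,\phi(p)-\phi(tp).$$
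Note that $D$ depends only on $k$ and $l$, and not on the sets $A$ and $B$.

\begin{lemma}\label{lem:Key}
Assume that $k\geq l$.
\begin{enumerate}
\item $D$ is surjective, and its kernel has dimension $k-l$.
\item $DU_\omega=W_\omega D$ for every outcome $\omega$.
\item On $\ker D$, the map $U_\varnothing$ is the identity and each $U_{(x,y)}$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $D\phi=0$ if and only if $\phi(t^j)=t^j\phi(1)$ for $0\leq j\leq l$. So $\ker D$ consists of the maps $p\mapsto hp$ with $h\in\cV_{k-l}$. The rank of $D$ is therefore $k(l+1)-(k-l)=l(k+1)$, which is the dimension of the target.

(2) For $u\in K$ and $p\in\cV_l$, the $K$-linearity of $\phi$ gives
\begin{equation}\label{eq:Dvalue}
\bigl((D\phi)(p)\bigr)(u)=\bigl(\phi((u-t)p)\bigr)(u).
\end{equation}
First let $\omega=(x,y)$, and put $\kappa=\bigl(\phi(\ell_{B+x,y})\bigr)(x)$. Then
\begin{equation}\label{eq:Uswap}
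(U_\omega\phi)(p)=\kappa\,p(y)\,\ell_{A,x}.
\end{equation}
Hence
$$(DU_\omega\phi)(p)=\kappa\,p(y)\,(t-y)\ell_{A,x}=(x-y)\,\kappa\,p(y)\,\ell_{A+y,x}.$$
On the other hand $(x-t)\ell_{B,y}=(x-y)\ell_{B+x,y}$, so \eqref{eq:Dvalue} gives
$$(W_\omega D\phi)(p)=p(y)\,\bigl((D\phi)(\ell_{B,y})\bigr)(x)\,\ell_{A+y,x}=(x-y)\,\kappa\,p(y)\,\ell_{A+y,x}.$$

Next let $\omega=\varnothing$, and put $g=\phi(Q_B)\in\cV_k$. Since $\ell_{B+x,x}=Q_B/Q_B(x)$, we have
\begin{equation}\label{eq:Uempty}
(U_\varnothing\phi)(p)=\sum_{x\in A}\frac{p(x)g(x)}{Q_B(x)}\,\ell_{A,x}.
\end{equation}
Using $(t-x)\ell_{A,x}=Q_A/Q_A'(x)$, we get
$$(DU_\varnothing\phi)(p)=Q_A\sum_{x\in A}\frac{p(x)g(x)}{Q_A'(x)Q_B(x)}.$$
Using \eqref{eq:Dvalue} together with $(y-t)\ell_{B,y}=-Q_B/Q_B'(y)$ and $\ell_{A+y,y}=Q_A/Q_A(y)$, we get
$$(W_\varnothing D\phi)(p)=-Q_A\sum_{y\in B}\frac{p(y)g(y)}{Q_A(y)Q_B'(y)}.$$
The difference of these two expressions is $Q_A$ times the sum of the finite residues of $pg/(Q_AQ_B)$. That sum is zero, because $\deg(pg)\leq k+l-2$.

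(3) Let $\phi$ be multiplication by $h\in\cV_{k-l}$. In \eqref{eq:Uswap} we have $\kappa=h(x)\ell_{B+x,y}(x)=0$. In \eqref{eq:Uempty} we have $g=hQ_B$, so the sum is the Lagrange interpolant of $hp$ on $A$. This equals $hp$, because $\deg(hp)<k$.
\end{proof}

\begin{theorem}\label{thm:relations}
For all $r$, $m$ and $n$, the maps $E_i$ and $F_i$ are Chevalley operators on $\bigoplus_{\gamma\in\Gamma(m,n)}\cF_\gamma$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:distinct}, it remains to compute $[E_i,F_i]$. We drop the index $i$ and display only the two relevant blocks $X$ and $Y$, of sizes $k$ and $l$. By definition,
\begin{align*}
(EFf)(X,Y)&=\sum_{\bx\in X}\ \sum_{\by\in Y+\bx}\rho(X-\bx,\bx)\,\rho(\by,Y+\bx-\by)\,f(X-\bx+\by,\,Y+\bx-\by),\\
(FEf)(X,Y)&=\sum_{\by\in Y}\ \sum_{\bx\in X+\by}\rho(X+\by-\bx,\bx)\,\rho(\by,Y-\by)\,f(X+\by-\bx,\,Y-\by+\bx).
\end{align*}
In either sum, a term determines an outcome $\omega_s$ for each pair of sets $(X_s,Y_s)$. It is $\varnothing$ if $x_s=y_s$, and it is $(x_s,y_s)$ otherwise. The arguments of $f$ depend only on $\omega=(\omega_1,\ldots,\omega_r)$, so we may write the value of $f$ as $f_\omega$.

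The trace of a map $\phi\mapsto P\phi P'$ is $\tr(P)\tr(P')$. Hence, by Lemma \ref{lem:trace}, collecting the terms with a given $\omega$ yields
$$EFf=\sum_\omega\tr(U_{\omega_r}\cdots U_{\omega_1})\,f_\omega,\qquad FEf=\sum_\omega\tr(W_{\omega_r}\cdots W_{\omega_1})\,f_\omega,$$
where $U_{\omega_s}$ and $W_{\omega_s}$ are formed from the sets $X_s$ and $Y_s$.

Suppose that $k\geq l$. The same map $D$ serves for every color. By Lemma \ref{lem:Key}(1) and (2), the product $U_{\omega_r}\cdots U_{\omega_1}$ preserves $\ker D$ and induces $W_{\omega_r}\cdots W_{\omega_1}$ on the quotient. The difference of the two traces is thus the trace on $\ker D$. By Lemma \ref{lem:Key}(3), this is $k-l$ if every $\omega_s$ is $\varnothing$, and it is zero otherwise. Therefore $[E,F]f=(k-l)f$.

Suppose that $k<l$. Treating the other blocks as parameters, put $\overline f(X,Y)=f(\overline Y,\overline X)$. Lemma \ref{lem:rho}(4) gives $E\overline f=\overline{Ff}$ and $F\overline f=\overline{Ef}$. The previous case applies to $\overline f$, so
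$$\overline{[E,F]f}=-[E,F]\overline f=(k-l)\overline f,$$
as required.
\end{proof}

\section{Three Families of $q$-P\'olya Frequency Sequences}\label{sec:PF}

Throughout this section we fix $m$ and $n$, and $\gamma$ ranges over $\Gamma(m,n)$. The \emph{degree} of a rational function in one of its variables is the degree of the numerator minus that of the denominator.

Fix integers $d_1,\ldots,d_r$, and write $d(u)=d_s$ if the variable $u$ has color $s$. For $\sigma=(\sigma_{ij})\in\SL_2$, put $j_\sigma(u)=\sigma_{12}u+\sigma_{22}$ and $\sigma u=(\sigma_{11}u+\sigma_{21})/j_\sigma(u)$. Then $\SL_2$ acts on each $\cF_\gamma$ by
\begin{equation}\label{eq:action}
(\sigma f)(\ldots,u,\ldots)=f(\ldots,\sigma u,\ldots)\prod_uj_\sigma(u)^{d(u)},
\end{equation}
where the product is over all of the variables.

\begin{lemma}\label{lem:degree}
The operators $E_i$ and $F_i$ commute with the action \eqref{eq:action}. They also preserve the condition that $f$ has degree at most $d(u)$ in every variable $u$.
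\end{lemma}
\begin{proof}
The operators move variables between blocks without changing their colors, and $d(u)$ depends only on the color of $u$. So the two claims follow from parts (3) and (2) of Lemma \ref{lem:rho}, respectively.
\end{proof}

\begin{lemma}\label{lem:polynomial}
Let $G(X';\bx)$ be a polynomial in a block $X'$, a transversal $\bx$ and possibly other variables, and assume that it is symmetric in each $X'_s$. Then
$$\sum_{\bx\in X}\frac{G(X-\bx;\bx)}{\delta(X-\bx,\bx)}$$
is a polynomial. The same holds with $\delta(\bx,X-\bx)$ in the denominator.
\end{lemma}
\begin{proof}
The sum is symmetric in each $X_s$. Multiplying it by the Vandermonde products of $X_1,\ldots,X_r$ gives a polynomial that is alternating in each $X_s$, and hence is divisible by those products. The two denominators differ only by a constant sign.
\end{proof}

For $d\geq0$, let $S(k,d)$ be the space of symmetric polynomials in $k$ variables that have degree at most $d$ in each variable. It is a representation of $\SL_2$ by \eqref{eq:action} with all exponents equal to $d$. Its monomial basis is indexed by the partitions in a $k\times d$ rectangle, so
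\begin{equation}\label{eq:char}
\ch S(k,d)=q^{-kd/2}\qb{k+d}{k}.
\end{equation}
We set $S(k,d)=0$ for $d<0$.

\subsection{Complete Symmetric Functions}
Fix $a_1,\ldots,a_r\in\N$, and take $d_s=a_s$. Let $\cR_\gamma\subset\cF_\gamma$ be the space of polynomials that have degree at most $a_s$ in each variable of color $s$.

\begin{theorem}\label{thm:h}
The sequence $c_k=\prod_sh_k(1,q,\ldots,q^{a_s})$ satisfies the hypothesis of Proposition \ref{prop:criterion} with $V_\gamma=\cR_\gamma$ and $C=\sum_sa_s$.
\end{theorem}
\begin{proof}
The operators preserve polynomials by Lemma \ref{lem:polynomial}, and they preserve the degree bounds by Lemma \ref{lem:degree}. So they preserve $\bigoplus_\gamma\cR_\gamma$, where they are Chevalley operators by Theorem \ref{thm:relations}. As a representation of $\SL_2$ we have $\cR_\gamma=\bigotimes_{i,s}S(\gamma_i,a_s)$, and \eqref{eq:char} gives the required character.
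\end{proof}

\begin{example}\label{ex:ratios}
The progressions must have a common ratio. From the identity
$$\sum_nh_n(x_1,x_2)h_n(y_1,y_2)t^n=\frac{1-x_1x_2y_1y_2t^2}{\prod_{i,j}(1-x_iy_jt)}$$
we obtain
$$\sum_nh_n(1,q)h_n(1,q^2)t^n=\frac{1-q^3t^2}{(1-t)(1-qt)(1-q^2t)(1-q^3t)}.$$
For positive $q\neq1$ this function has the positive zero $t=q^{-3/2}$. By Fact \ref{fact:AESW}, some Toeplitz minor is then negative. In particular the analogue of Sokal's conjecture for complete symmetric functions is false, as also follows from \cite[Remark 8]{AD}.
\end{example}

\subsection{Elementary Symmetric Functions}
To pass from $h_n$ to $e_n$, we allow simple poles between different blocks. Fix positive integers $N_1,\ldots,N_r$, and take $d_s=N_s-n$, which may be negative. Put
$$\Pi(X^1,\ldots,X^m)=\prod_{i<j}\nu(X^i,X^j).$$
Let $\cS_\gamma$ be the space of $f\in\cF_\gamma$ such that $\Pi f$ is a polynomial and $f$ has degree at most $N_s-n$ in each variable of color $s$.

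\begin{theorem}\label{thm:e}
The sequence $c_k=\prod_se_k(1,q,\ldots,q^{N_s-1})$ satisfies the hypothesis of Proposition \ref{prop:criterion} with $V_\gamma=\cS_\gamma$ and $C=\sum_s(N_s-1)$.
\end{theorem}
\begin{proof}
Let $f\in\cS_\gamma$ and $g=\Pi f$, and display the blocks $X=X^i$ and $Y=X^{i+1}$. The factors of $\Pi$ that involve a third block depend only on $X+Y$. By Lemma \ref{lem:rho}(1) it follows that
$$\frac{\Pi(X,Y)}{\Pi(X-\bx,Y+\bx)}=\frac{\nu(\bx,Y)}{\nu(X-\bx,\bx)},\qquad\frac{\Pi(X,Y)}{\Pi(X+\by,Y-\by)}=\frac{\nu(X,\by)}{\nu(\by,Y-\by)}.$$
The denominators here cancel the numerators of the weights in Definition \ref{def:EF}. Therefore
\begin{align*}
\Pi\,E_if&=\sum_{\bx\in X}\frac{\nu(\bx,Y)\,g(X-\bx,Y+\bx)}{\delta(X-\bx,\bx)},\\
\Pi\,F_if&=\sum_{\by\in Y}\frac{\nu(X,\by)\,g(X+\by,Y-\by)}{\delta(\by,Y-\by)}.
\end{align*}
Both are polynomials by Lemma \ref{lem:polynomial}. Together with Lemma \ref{lem:degree}, this shows that the operators preserve $\bigoplus_\gamma\cS_\gamma$. They are Chevalley operators there by Theorem \ref{thm:relations}.

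It remains to compute the character. A variable of $X^i$ occurs in exactly $\sum_{j\neq i}\gamma_j=n-\gamma_i$ linear factors of $\Pi$. So the degree condition on $f$ says that $g$ has degree at most $N_s-\gamma_i$ in each variable of $X^i_s$. By \eqref{eq:Mobius}, applying $\sigma$ to all variables divides $\Pi$ by $j_\sigma(u)^{n-\gamma_i}$ for each variable $u$ of each block $X^i$. Hence $\cS_\gamma$ is stable under \eqref{eq:action}, and $f\mapsto\Pi f$ is an isomorphism of representations
$$\cS_\gamma\cong\bigotimes_{i,s}S(\gamma_i,N_s-\gamma_i).$$
Finally, \eqref{eq:char} gives
$$\ch S(k,N-k)=q^{-k(N-k)/2}\qb Nk=q^{-k(N-1)/2}\,e_k(1,q,\ldots,q^{N-1}),$$
and all three expressions vanish when $k>N$.
\end{proof}

Corollary \ref{intro:Segre} follows from Theorems \ref{thm:h} and \ref{thm:e}. Indeed, the irreducible representation $U$ of dimension $a+1$ has
$$\ch\Sym^nU=q^{-an/2}h_n(1,q,\ldots,q^a),\qquad\ch\textstyle\bigwedge^nU=q^{-an/2}e_n(1,q,\ldots,q^a).$$

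\begin{example}
The smallest shape that is not covered by \cite{AKOS} is $(2,2,2)$. Take $r=2$ and $N_1=N_2=3$, so that $c_1=(1+q+q^2)^2$, $c_2=q^2c_1$ and $c_3=q^6$. Then
$$\det\begin{pmatrix}c_2&c_3&0\\ c_1&c_2&c_3\\ 1&c_1&c_2\end{pmatrix}=q^6c_1^3-2q^8c_1^2+q^{12}.$$
The coefficients of $q^6,\ldots,q^{18}$ in this polynomial are
$$1,\ 6,\ 19,\ 42,\ 70,\ 94,\ 104,\ 94,\ 70,\ 42,\ 19,\ 6,\ 1.$$
\end{example}

\subsection{$q$-Eulerian Numbers}
We return to the spaces $\cR_\gamma$ attached to $a_1,\ldots,a_r$, and we put $a=\sum_sa_s$. The following identity is due to MacMahon \cite[Volume II, Section IX]{MacMahon}.

\begin{fact}\label{fact:MacMahon}
Summing over the rearrangements $w$ of $1^{a_1}\cdots r^{a_r}$, we have
$$\sum_wq^{\maj(w)}t^{\des(w)}=\prod_{j=0}^a(1-q^jt)\cdot\sum_{k\geq0}t^k\prod_{s=1}^r\qb{a_s+k}{k}.$$
\end{fact}

For $b\in\C$, let $\bb$ denote the constant transversal $(b,\ldots,b)$. Define $\partial_b^i\colon\cR_\gamma\to\cR_{\gamma-\epsilon_i}$ by
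$$(\partial^i_bf)(\ldots,X^i,\ldots)=f(\ldots,X^i+\bb,\ldots),$$
with $\partial_b^i=0$ if $\gamma_i=0$. Let $\cH_\gamma\subset\cR_\gamma$ be the common kernel of all of the maps $\partial^i_b$. M\"obius transformations take constant transversals to constant transversals, so $\cH_\gamma$ is stable under $\SL_2$.

\begin{lemma}\label{lem:wheel}
The operators $E_i$ and $F_i$ preserve $\bigoplus_\gamma\cH_\gamma$.
\end{lemma}
\begin{proof}
The weights in $E_i$ involve only the block $X=X^i$, so $\partial_b^jE_i=E_i\partial_b^j$ for $j\neq i$. For $j=i$ we have
$$(\partial_b^iE_if)(X,Y)=\sum_{\bx\in X+\bb}\rho(X+\bb-\bx,\bx)\,f(X+\bb-\bx,\,Y+\bx).$$
No denominator vanishes, since each one compares distinct elements of a single set $X_s\cup\{b\}$.

If $\bx$ uses $b$ in some but not all colors, then there is a color $s$ with $x_s\neq b$ and $x_{s+1}=b$. The numerator of the weight then contains the factor $b-b$, so the term vanishes. Only $\bx=\bb$ and the transversals $\bx\in X$ remain. Since $\rho(X,\bb)=\rho(\bb,\bx)=1$, we conclude that
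$$\partial_b^iE_i=E_i\partial_b^i+\partial_b^{i+1}.$$
In the same way, $\partial_b^jF_i=F_i\partial_b^j$ for $j\neq i+1$, and $\partial_b^{i+1}F_i=F_i\partial_b^{i+1}+\partial_b^i$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:Euler}
The sequence $c_k=\sum_{\des(w)=k}q^{\maj(w)}$ satisfies the hypothesis of Proposition \ref{prop:criterion} with $V_\gamma=\cH_\gamma$ and $C=a$.
\end{theorem}
\begin{proof}
Write $\cR_k$ and $\cH_k$ for the spaces attached to a single block of size $k$. Then $\cH_\gamma=\bigotimes_i\cH_{\gamma_i}$, and $\operatorname{diag}(q^{1/2},q^{-1/2})$ acts on a homogeneous element of $\cR_k$ of degree $j$ by $q^{j-ak/2}$. In view of Theorem \ref{thm:h} and Lemma \ref{lem:wheel}, it suffices to show that $\cH_k$, graded by degree, has Hilbert series $c_k$.

Let $T_s$ be the space of polynomials in one variable $u$ of degree at most $a_s$. Consider the Segre ring
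$$A=\bigoplus_kA_k,\qquad A_k=\bigotimes_s\Sym^k(T_s^*).$$
It is the homogeneous coordinate ring of $\prod_s\mathbb P(T_s)$, so it has Krull dimension $a+1$. It is the ring of invariants of a torus acting linearly on a polynomial ring, so it is Cohen-Macaulay by Hochster's theorem \cite{Hochster}. Give $A$ a second grading in which the linear form ``coefficient of $u^j$'' on $T_s$ has degree $j$.

The space $\cR_k=\bigotimes_s(T_s^{\otimes k})^{\mathfrak S_k}$ is dual to $A_k$, compatibly with this grading. Under the duality, evaluation at a block $X$ of complex numbers is the element $\prod_s\prod_{x\in X_s}\operatorname{ev}_x$ of $A_k$. These elements span $A_k$, and their product in $A$ corresponds to the union of blocks.

Define $\theta_0,\ldots,\theta_a\in A_1$ by
$$p_1(u)\cdots p_r(u)=\sum_{j=0}^a\theta_j(p_1,\ldots,p_r)\,u^j\qquad(p_s\in T_s).$$
Evaluation at $\bb$ is the element $\sum_j\theta_jb^j$. Hence $\cH_k$ is the annihilator of $\sum_j\theta_jA_{k-1}$, and so it is dual to the degree $k$ part of $A/(\theta_0,\ldots,\theta_a)$.

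A product of nonzero polynomials is nonzero, so the $\theta_j$ have no common zero on $\prod_s\mathbb P(T_s)$. They are therefore a system of parameters, and hence a regular sequence, in $A$. As $\theta_j$ has bidegree $(1,j)$, the bigraded Hilbert series of the quotient is the right side of the identity in Fact \ref{fact:MacMahon}. Its coefficient of $t^k$ is $c_k$.
\end{proof}

\begin{example}
For $r=3$ and $a_1=a_2=a_3=1$, the sequence is $1,\ 2q+2q^2,\ q^3$. Two of its minors are
$$c_1^2-c_2=q^2(4+7q+4q^2),\qquad c_1^3-2c_1c_2=q^3(8+20q+20q^2+8q^3).$$
\end{example}

\begin{remark}
Proposition \ref{prop:criterion} applies to every homogeneous Schur positive function, not only to skew Schur functions. Rhoades and Skandera \cite{RS} proved that the Temperley-Lieb immanants of Jacobi-Trudi matrices are Schur positive. So Theorems \ref{intro:Malo}, \ref{intro:Wagner} and \ref{intro:Simion} also hold for all Temperley-Lieb immanants of the matrices $(c_{\lambda_i-\mu_j-i+j})$. This gives the principal specialization of \cite[Conjecture 1.2]{AKOS} in the case where all of the skew shapes are equal.
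\end{remark}

\section{Concluding Remarks and Open Questions}\label{sec:Conclude}

Theorem \ref{intro:Malo} controls certain sums of the coefficients that appear in Sokal's conjecture. For each minor, it says that the sum of the coefficients of the monomials $x^\alpha y^\beta$ with a given value of $\sum_i(i-1)(\alpha_i+\beta_i)$ is nonnegative. Our operators do not separate these monomials. They commute with a simultaneous rescaling of all variables, but not with the larger torus that would record $\alpha$ and $\beta$. Example \ref{ex:ratios} shows that no such separation is possible for $\cR_\gamma$, so an approach to the full conjecture along these lines must use a feature special to exterior powers.

\begin{problem}
Construct Chevalley operators on the spaces $\bigotimes_i\bigl(\bigwedge^{\gamma_i}\C^{N_1}\otimes\bigwedge^{\gamma_i}\C^{N_2}\bigr)$ that commute with the diagonal tori of $\GL_{N_1}$ and $\GL_{N_2}$.
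\end{problem}

A solution would prove Sokal's conjecture, by the argument of Proposition \ref{prop:criterion}. Two smaller questions are also left open by our method.

\begin{problem}
Do the conclusions of Theorems \ref{intro:Malo} and \ref{intro:Wagner} hold for products that contain factors of both kinds, such as $e_n(1,q,\ldots,q^{N-1})\,h_n(1,q,\ldots,q^a)$?
\end{problem}

\begin{problem}
Find a combinatorial interpretation of the coefficients of the minors in Theorem \ref{intro:Simion}, for instance as a count of tuples of words by total major index.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AESW}
Aissen, M., Edrei, A., Schoenberg, I.J., Whitney, A.,
{\em On the generating functions of totally positive sequences},
Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ 37 (1951), 303--307.

\bibitem{AD}
Alexandersson, P., Dai, L.,
{\em Partition division maps, symmetric functions and positivity},
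arXiv:2604.25440 (2026).

\bibitem{AKOS}
Angarone, R., Kim, J.S., Oh, J., Soskin, D.,
{\em Hadamard products of dual Jacobi--Trudi matrices},
arXiv:2511.08969 (2025).

\bibitem{Hochster}
Hochster, M.,
{\em Rings of invariants of tori, Cohen-Macaulay rings generated by monomials, and polytopes},
Ann.\ of Math.\ 96 (1972), 318--337.

\bibitem{Hum}
Humphreys, J.E.,
{\em Introduction to Lie Algebras and Representation Theory},
Springer, 1972.

\bibitem{KS}
Kontsevich, M., Soibelman, Y.,
{\em Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants},
Commun.\ Number Theory Phys.\ 5 (2011), 231--352.

\bibitem{Mac}
Macdonald, I.G.,
{\em Symmetric Functions and Hall Polynomials},
second edition, Oxford University Press, 1995.

\bibitem{MacMahon}
MacMahon, P.A.,
{\em Combinatory Analysis},
Cambridge University Press, 1915--1916.

\bibitem{Malo}
Mal\'o, E.,
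{\em Note sur les \'equations alg\'ebriques dont toutes les racines sont r\'eelles},
J.\ Math.\ Sp\'eciales (4) 4 (1895), 7--10.

\bibitem{RS}
Rhoades, B., Skandera, M.,
{\em Kazhdan-Lusztig immanants and products of matrix minors},
J.\ Algebra 304 (2006), 793--811.

\bibitem{SV}
Sam, S.V., VandeBogert, K.,
{\em From total positivity to pure free resolutions},
arXiv:2408.10408 (2024).

\bibitem{SaVi}
Savage, C.D., Visontai, M.,
{\em The $s$-Eulerian polynomials have only real roots},
Trans.\ Amer.\ Math.\ Soc.\ 367 (2015), 1441--1466.

\bibitem{Simion}
Simion, R.,
{\em A multiindexed Sturm sequence of polynomials and unimodality of certain combinatorial sequences},
J.\ Combin.\ Theory Ser.\ A 36 (1984), 15--22.

\bibitem{Stanley}
Stanley, R.P.,
{\em Log-concave and unimodal sequences in algebra, combinatorics, and geometry},
Ann.\ New York Acad.\ Sci.\ 576 (1989), 500--535.

\bibitem{SW}
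Stroppel, C., Webster, B.,
{\em Quiver Schur algebras and $q$-Fock space},
arXiv:1110.1115 (2011).

\bibitem{Pre}
{\em Total positivity of Hadamard product of dual Jacobi--Trudi matrices},
preprint, arXiv:2504.12583 (2025).

\bibitem{Wagner}
Wagner, D.G.,
{\em Total positivity of Hadamard products},
J.\ Math.\ Anal.\ Appl.\ 163 (1992), 459--483.

\bibitem{Z}
Zelevinsky, A.V.,
{\em Resolvents, dual pairs, and character formulas},
Funct.\ Anal.\ Appl.\ 21 (1987), 152--154.

\end{thebibliography}

\end{document}
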